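\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Powers of tight Hamilton cycles: a short proof]{Powers of tight Hamilton cycles in randomly perturbed hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$, $r\ge 2$ and $\alpha>0$. Chang, Han, and Thoma proved that, for some $\eps>0$, adding random edges with probability $p\ge n^{-\binom{k+r-2}{k-1}^{-1}-\eps}$ to an $n$-vertex $k$-uniform hypergraph of minimum codegree at least $\alpha n$ creates the $r^{th}$ power of a tight Hamilton cycle with high probability.
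We give a short, self-contained proof by one application of Chebyshev's inequality.
It uses neither absorption, as the original proof does, nor the fractional expectation-threshold theorem, which underlies a later proof by Han, Im, Wang, and Zhang.
Like the latter proof, it needs only that the hypergraph has edge density at least $\alpha$.
It gives $\eps=c(k,r)\alpha$, which is the correct order of magnitude in $\alpha$.
\end{abstract}


\maketitle

\section{Introduction}
\label{s1}

Hamilton cycles can be forced by large degrees or by randomness.
For graphs on $n\ge 3$ vertices, minimum degree $n/2$ suffices by Dirac's theorem~\cite{Dirac}, while P\'osa~\cite{Posa} showed that $O(n\log n)$ random edges typically suffice.
This paper concerns a hypergraph problem in which the two sources of edges are combined.

A \emph{$k$-graph} $H$ on a vertex set $V$ is a family of $k$-subsets of $V$, called \emph{edges}, and $e(H)$ is the number of its edges.
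The \emph{minimum codegree} $\delta_{k-1}(H)$ is the largest integer $t$ such that every $(k-1)$-subset of $V$ lies in at least $t$ edges.
In the random $k$-graph $G^{(k)}(n,p)$, each $k$-subset of an $n$-set is an edge with probability $p$, independently of the others.
We write \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$''.

\subsection{Tight cycles and their powers}
A $k$-graph contains the \emph{$r^{th}$ power of a tight Hamilton cycle} if its vertex set has a cyclic order in which all $k$-subsets of any $k+r-1$ consecutive vertices are edges.
For $r=1$ this is a \emph{tight Hamilton cycle}.
R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} proved that minimum codegree $(1/2+o(1))n$ forces such a cycle, and its threshold in $G^{(k)}(n,p)$ was found by Dudek and Frieze~\cite{DF}.

For $r\ge 2$ the threshold is $n^{-\sigma}$, where here and below
\[
\sigma=\binom{k+r-2}{k-1}^{-1}.
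\]
For graphs this follows from work of Riordan~\cite{Riordan} when $r\ge 3$, and is due to Kahn, Narayanan, and Park~\cite{KNP} when $r=2$.
For $k\ge 3$ it is a result of Parczyk and Person~\cite{PP}, later refined by Chang, Han, and Sun~\cite{CHS}.

\subsection{Randomly perturbed $k$-graphs}
Following Bohman, Frieze, and Martin~\cite{BFM}, one may start from a dense $k$-graph $H$ and ask for which $p$ the union $H\cup G^{(k)}(n,p)$, taken on the same vertex set, contains a given spanning structure.
A linear minimum codegree lowers the threshold by a power of $n$ both for powers of Hamilton cycles in graphs~\cite{BMPP} and for tight Hamilton cycles with $k\ge 3$~\cite{HZ,MM}.
For $k\ge 3$ and $r\ge 2$, Bedenknecht, Han, Kohayakawa, and Mota~\cite{BHKM} obtained such a saving when the codegree is large, and asked whether any linear codegree is enough.
Chang, Han, and Thoma showed that it is.

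\begin{theorem}[\cite{CHT}]\label{thm:CHT}
Given $k\ge 3$, $r\ge 2$ and $\alpha>0$, one can choose $\eps>0$ so that, whenever $H$ is a $k$-graph on $n$ vertices with $\delta_{k-1}(H)\ge\alpha n$ and $p\ge n^{-\sigma-\eps}$, the $k$-graph $H\cup G^{(k)}(n,p)$ a.a.s.\ contains the $r^{th}$ power of a tight Hamilton cycle.
\end{theorem}

Their proof is by absorption. It combines reservoir, connecting, absorbing and path-cover lemmas with a multi-round embedding scheme based on Janson's inequality.
Han, Im, Wang, and Zhang~\cite[Theorem~1.8]{HIWZ} later gave a second proof, which needs only that $H$ has positive edge density and also covers $k=2$.
They use the spread method. This rests on the fractional expectation-threshold theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}, applied through a result of Kelly, M\"uyesser, and Pokrovskiy~\cite[Proposition~1.17]{KMP}.

We show that none of these tools is needed for Theorem~\ref{thm:CHT}.
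A direct second moment calculation gives the following explicit version.

\begin{theorem}[Main result]\label{main}
Let $k\ge 3$, $r\ge 2$ and $0<\alpha\le 1$, and put $\eps=\alpha\sigma^2/(32k^2)$.
If $H$ is a $k$-graph on $n$ vertices with $e(H)\ge\alpha\binom nk$ and $p\ge n^{-\sigma-\eps}$, then with probability $1-O(n^{-3\eps})$ the $k$-graph $H\cup G^{(k)}(n,p)$ contains the $r^{th}$ power of a tight Hamilton cycle.
\end{theorem}

Theorem~\ref{thm:CHT} follows, because $\delta_{k-1}(H)\ge\alpha n$ implies $\alpha\le 1$ and $e(H)\ge\frac{\alpha n}{k}\binom{n}{k-1}\ge\alpha\binom nk$.

For fixed $k$ and $r$, our value of $\eps$ is best possible up to a constant factor.
Indeed, by considering the $k$-graph of all $k$-sets that meet a fixed set of $\alpha n$ vertices, Chang, Han, and Thoma~\cite[Section~1]{CHT} showed that $\eps$ cannot exceed $(1+o(1))(k+r-1)\sigma\alpha$ as $\alpha\to0$, even in Theorem~\ref{thm:CHT}.

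In Section~\ref{s2} we state two lemmas and derive Theorem~\ref{main} from them.
Section~\ref{s3} contains an edge count, and the two lemmas are proved in Section~\ref{s4}.
From now on $k,r,\alpha,\eps,H$ and $p$ are as in Theorem~\ref{main}, and $V$ is the vertex set of $H$.
We assume that $n$ is large in terms of $k$, $r$ and $\alpha$, and implicit constants depend only on these three parameters.

\section{Outline of the Proof of Theorem~\ref{main}}
\label{s2}

\subsection{Notation}
Let
\[
h=k+r-2,\qquad d=\binom{h}{k-1}=\frac1\sigma,\qquad L=\left\lceil\frac{2k^2}{\alpha}\right\rceil,\qquad K=\frac6\alpha .
\]
Note that $d\ge k\ge 3$ and $k\le L\le 3k^2/\alpha$.

Let $C$ be the $r^{th}$ power of the tight cycle on $\Z_n$.
Each edge of $C$ consists of a vertex $x$ and $k-1$ of the vertices $x+1,\dots,x+h$, and we say that it \emph{starts} at $x$.
Every edge starts at exactly one vertex, and exactly $d$ edges start at each vertex.

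Put $m=\lfloor n/L\rfloor$ and call the vertices $0,L,\dots,(m-1)L$ \emph{marked}.
Among any $2L$ consecutive vertices, at least one is marked.
We split $C$ into a matching and the rest:
\[
M=\bigl\{\{x,x+1,\dots,x+k-1\}\colon x\text{ is marked}\bigr\},\qquad F=C\setminus M.
\]
For $S\subseteq\Z_n$, let $e_F(S)$ be the number of edges of $F$ inside $S$.
An \emph{ordering} is a bijection $\varphi\colon\Z_n\to V$.
We write $\varphi(F)$ and $\varphi(M)$ for the images of $F$ and $M$, and $P_\varphi$ for the set of points $\{(x,\varphi(x))\colon x\in\Z_n\}$.

\subsection{Ideas in the proof}
We look for an ordering that sends $M$ into $H$ and $F$ into $G^{(k)}(n,p)$.
Orderings with the first property can be generated greedily at random, and we apply the second moment method to the probability that such an ordering has the second property.

Two orderings share edges only where they agree locally.
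Up to factors exponential in $s$, a local agreement on a set $S$ of $s$ vertices can be placed in $n^2$ ways, has probability at most $n^{-s}$, and contributes at most $p^{-e_F(S)}$.
So everything follows from the inequality $p^{-e_F(S)}\le n^{s-2-\eps s}$.
This holds for small sets because $k\ge 3$, and for large sets because $M$ has been deleted.

The closest earlier work is~\cite{HIWZ}, to which the density hypothesis and the use of spread distributions for this problem are due.
The property in Lemma~\ref{lem:ord} below is \emph{vertex-spreadness}, introduced by Pham, Sah, Sawhney, and Simkin~\cite{PSSS} and developed in~\cite{KMP}.
Splitting the overlap of two copies into components goes back at least to Riordan~\cite{Riordan}. It was carried out for powers of tight cycles in $G^{(k)}(n,p)$ in~\cite{CHS}, where $k\ge 3$ plays the same role as here.
Second moments weighted by a spread measure appear in work of Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}.
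What we add is the observation that deleting a sparse matching already gives the inequality above.
This allows a single count of connected sets in $\Z_n^2$ to replace the general threshold theorems.

\subsection{Proof of Theorem~\ref{main}}
The first lemma is the only place where $H$ is used.

\begin{lemma}[Ordering Lemma]\label{lem:ord}
There is a random ordering $\varphi$ such that $\varphi(M)\subseteq H$ always holds, and
\begin{equation}\label{eq:spread}
\Prob[T\subseteq P_\varphi]\le (K/n)^{|T|}\qquad\text{for every }T\subseteq\Z_n\times V.
\end{equation}
\end{lemma}

The second lemma says that such an ordering has little in common with any fixed one.

\begin{lemma}[Overlap Lemma]\label{lem:over}
If $\varphi$ is a random ordering satisfying~\eqref{eq:spread} and $\psi$ is any fixed ordering, then
\[
\E\bigl[p^{-|\varphi(F)\cap\psi(F)|}\bigr]\le 1+O(n^{-3\eps}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
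Let $\mu$ be the distribution of the ordering given by Lemma~\ref{lem:ord}.
For $G=G^{(k)}(n,p)$ on $V$, define
\[
X=\sum_{\varphi}\mu(\varphi)\,\mathbf 1[\varphi(F)\subseteq G].
\]
Then $\E[X]=p^{e(F)}$. Applying Lemma~\ref{lem:over} for each $\psi$, we get
\[
\E[X^2]=\sum_{\psi}\mu(\psi)\sum_\varphi\mu(\varphi)\,p^{2e(F)-|\varphi(F)\cap\psi(F)|}\le\bigl(1+O(n^{-3\eps})\bigr)\E[X]^2 .
\]
By Chebyshev's inequality, $\Prob[X=0]=O(n^{-3\eps})$.
If $X>0$, then some ordering $\varphi$ satisfies both $\varphi(M)\subseteq H$ and $\varphi(F)\subseteq G$, and so $\varphi(C)\subseteq H\cup G$.
\end{proof}

\section{Preliminaries}
\label{s3}

The Overlap Lemma relies on the following edge count.

\begin{lemma}\label{lem:count}
If $S\subseteq\Z_n$ has size $s\ge 3$, then $p^{-e_F(S)}\le n^{s-2-\eps s}$.
\end{lemma}

\begin{proof}
For $x\in S$, let $f(x)\le d$ be the number of edges of $F$ that lie inside $S$ and start at $x$.
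We give two lower bounds on
\[
\Delta:=ds-e_F(S)=\sum_{x\in S}\bigl(d-f(x)\bigr).
\]

First, $\Delta\ge s/(2L)$.
Call $x\in S$ \emph{full} if $f(x)=d$.
If $x$ is full, then $\{x,\dots,x+k-1\}$ is an edge of $F$ inside $S$, so $x$ is not marked and $x+1\in S$.
Thus, walking forward from any vertex of $S$, we reach a vertex of $S$ that is not full in fewer than $2L$ steps.
Hence at least $s/(2L)$ vertices of $S$ are not full, and each of them contributes at least $1$ to $\Delta$.

Second, $\Delta\ge 3d-1$.
If $S$ meets every set of $h$ consecutive vertices, then $s\ge n/h$, and this follows from the first bound since $n$ is large.
Otherwise, list $S$ in cyclic order, beginning just after $h$ consecutive vertices that are not in $S$.
Every edge inside $S$ then starts at its earliest vertex in the list.
As $k\ge 3$, we have $f(x)=0$ for the last two vertices of the list and $f(x)\le 1$ for the one before them, which proves the bound.

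Taking a weighted average and using $d\ge 3$, we obtain
\[
\Delta\ge\frac34(3d-1)+\frac14\cdot\frac{s}{2L}\ge 2d+\frac{s}{8L},
\qquad\text{that is,}\qquad
e_F(S)\le d(s-2)-\frac{s}{8L}.
\]
Finally, $\eps(d+1)\le\frac43\eps d=\alpha\sigma/(24k^2)\le\sigma/(8L)$, and therefore
\[
(\sigma+\eps)\,e_F(S)\le s-2-\frac{\sigma s}{8L}+\eps ds\le s-2-\eps s .
\]
The lemma follows since $p\ge n^{-\sigma-\eps}$.
\end{proof}

\section{Proof of the Ordering Lemma and the Overlap Lemma}
\label{s4}

\subsection{The ordering lemma}
We place the edges of $M$ one at a time, and then all remaining vertices at once.

\begin{proof}[Proof of Lemma~\ref{lem:ord}]
For each marked $x$ in turn, choose $(\varphi(x),\dots,\varphi(x+k-1))$ uniformly at random among the ordered edges of $H$ that avoid all vertices used so far.
There are $k!\,e(H)\ge 5\alpha n^k/6$ ordered edges in total.
At most $km\le\alpha n/(2k)$ vertices are ever used in this way, and they meet at most $\alpha n^k/2$ ordered edges.
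So each step has at least $\alpha n^k/3$ choices.
In a final step, map the remaining $N=n-km\ge n/2$ elements of $\Z_n$ to the unused vertices by a uniformly random bijection.
By construction $\varphi(M)\subseteq H$.

To prove~\eqref{eq:spread}, we may assume that the points of $T$ have distinct first coordinates, since otherwise the probability is $0$.
Consider a step in which $j\ge 1$ of the images are prescribed by $T$, and condition on the outcome of all earlier steps.
If the step places an edge of $M$, then these $j$ images are as prescribed with probability at most
\[
\frac{n^{k-j}}{\alpha n^k/3}=\frac{3}{\alpha n^j}\le\Bigl(\frac Kn\Bigr)^j .
\]
In the final step, this probability is at most $(N-j)!/N!\le(3/N)^j\le(K/n)^j$, because $N!/(N-j)!=\binom Nj\,j!\ge(N/j)^j(j/3)^j$.
Multiplying over all steps gives~\eqref{eq:spread}.
\end{proof}

\subsection{The overlap lemma}
We record the local agreements between two orderings as connected sets of points in a torus.

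\begin{proof}[Proof of Lemma~\ref{lem:over}]
Identify $V$ with $\Z_n$ so that $\psi$ is the identity. Then $\psi(F)=F$ and $P_\varphi\subseteq\Z_n^2$.
Let $\Gamma$ be the graph on $\Z_n^2$ in which distinct points $(x,y)$ and $(x',y')$ are adjacent if both $x-x'$ and $y-y'$ lie in $\{-h,\dots,h\}$.
A \emph{cluster} is a set of at least three points that induces a connected subgraph of $\Gamma$.
By going around a spanning tree, we see that a cluster of size $s$ is the set of points visited by some walk of $2(s-1)$ steps.
All degrees in $\Gamma$ are less than $(2h+1)^2$, so
\begin{equation}\label{eq:clusters}
\text{there are at most $n^2(2h+1)^{4s}$ clusters of size $s$.}
\end{equation}

Let $\mathcal T_\varphi$ be the family of vertex sets of those components of $\Gamma[P_\varphi]$ that have at least three points.
Suppose that $A\in F$ and $\varphi(A)\in F$.
Then the $k\ge 3$ points $(x,\varphi(x))$ with $x\in A$ are pairwise adjacent in $\Gamma$, so they lie in one member $T$ of $\mathcal T_\varphi$.
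Hence $A$ lies inside the set of first coordinates of $T$, which has size $|T|$.
Applying Lemma~\ref{lem:count} to each of these sets of first coordinates gives
\[
p^{-|\varphi(F)\cap F|}\le\prod_{T\in\mathcal T_\varphi}n^{|T|-2-\eps|T|}.
\]

Every possible value $\mathcal T$ of $\mathcal T_\varphi$ is a (possibly empty) family of pairwise disjoint clusters.
If $\mathcal T_\varphi=\mathcal T$, then the union of these clusters lies in $P_\varphi$, so by~\eqref{eq:spread} this event has probability at most $\prod_{T\in\mathcal T}(K/n)^{|T|}$.
Summing over $\mathcal T$, and then using $1+z\le\exp(z)$ and~\eqref{eq:clusters}, we conclude that
\begin{align*}
\E\bigl[p^{-|\varphi(F)\cap F|}\bigr]
&\le\sum_{\mathcal T}\prod_{T\in\mathcal T}n^{-2}(Kn^{-\eps})^{|T|}
\le\prod_{T\text{ a cluster}}\Bigl(1+n^{-2}(Kn^{-\eps})^{|T|}\Bigr)\\
&\le\exp\Bigl(\sum_{s\ge 3}\bigl((2h+1)^4Kn^{-\eps}\bigr)^s\Bigr)=1+O(n^{-3\eps}).\qedhere
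\end{align*}
\end{proof}

\end{document}
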